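# Finding the Longest Unbordered Factors at All Positions in Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm that computes, in linear time and space, the longest unbordered factor starting at every position of a string over an integer alphabet. The best previous time bound was $O(n\log n)$.

## 1. Introduction

A string is *unbordered* if none of its nonempty proper prefixes is also its suffix. Unbordered factors are closely tied to periodicity: the root of the shortest square centered at a position is unbordered, and no unbordered factor is longer than the minimal period of the string. The exact relation between these lengths was the subject of the Ehrenfeucht–Silberger problem [7], solved by Holub and Nowotka [13].

The algorithmic study of long unbordered factors was started by Loptev, Kucherov, and Starikovskaya [19]. Gawrychowski et al. [11] found a longest unbordered factor of a string of length $n$ in $O(n^{1.5})$ time. Kociumaka, Kundu, Mohamed, and Pissis [15] introduced the more general problem of computing the *longest unbordered factor array*, whose entry $\mathrm{LUF}[i]$ is the length of the longest unbordered factor starting at position $i$. With the data structure of [16], their algorithm takes $O(n\log n)$ deterministic time. Recently Mieno [21] found the *maximum* of this array, and the positions attaining it, in linear time. His algorithm relies on a property of globally longest factors, and the values it computes at other positions need not be optimal. For the array itself, to our knowledge, nothing better than $O(n\log n)$ was known. In this paper we close the gap: we compute the whole array in $O(n)$ worst-case time over any polynomially bounded integer alphabet.

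Our plan comes from Kosolobov's algorithm for the leftmost critical factorization [17]. That algorithm computes local periods and skips the positions dominated by the last computed one. Since the roots of shortest squares are unbordered, the relevant lengths double, which gives an $O(n\log n)$ bound. The bound becomes linear when values are copied from earlier occurrences of the same context. We apply this plan to an iterated form of the local period, the *hook* of [15], for which strings $uxu$, with $x$ made of prefixes of $u$, take the place of squares. We copy along the Lempel–Ziv decomposition, as Duval et al. [6] did for local periods. The main new ingredients are two combinatorial bounds. Lemma 9 shows that at most $4n$ values cannot be copied. Lemma 15 shows that few short strings can tile a given part of the text by their prefixes, which helps us find each remaining value in constant amortized time.

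Section 2 fixes the notation. Sections 3 and 4 describe and analyze an $O(n\log n)$ algorithm, and Section 5 explains why it is not linear. Section 6 reduces the problem to $O(n)$ overlap queries, which are answered in Section 7. Section 8 contains final remarks.

## 2. Preliminaries

The input is a string $w=w[1..n]$ whose letters are integers bounded by $n^{O(1)}$. After radix sorting, we assume that they lie in $[1..n]$. We use the word RAM with $\Omega(\log n)$-bit words and assume that $n$ exceeds a sufficiently large constant. Logarithms are binary, and $\lambda=\lceil\log n\rceil$. Integer intervals are written $[i..j]$, $[i..j)$, $(i..j]$, and $(i..j)$.

A *border* of a string is a nonempty proper prefix that is also a suffix. Unbordered strings are always assumed nonempty. Two distinct occurrences of an unbordered string cannot overlap. The shortest border of any string is unbordered, which gives the following fact (see [5]).

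$(*)$ *Every nonempty prefix of a string $u$ ends with an unbordered prefix of $u$. Consequently, it is a concatenation of unbordered prefixes of $u$.*

Let $\mathrm{lce}(i,j)$ be the length of the longest common prefix of $w[i..n]$ and $w[j..n]$. After $O(n)$ preprocessing, the following are available in constant time: $\mathrm{lce}(i,j)$, its analogue for common suffixes of prefixes, and the lexicographic rank of any suffix [8, 12].

We say that a string $u$ *covers* a position $e\in[0..n]$ if a nonempty prefix of $u$ is a suffix of $w[1..e]$. Position $0$ is never covered. For $0\le e<j\le n$, an *overlap of $(e,j)$* is a nonempty suffix of $w[1..e]$ that is a prefix of $w[j..n]$. Let $\mu(e,j)$ be the length of the shortest overlap, or $\infty$ if there is none. Thus $\mu(j-1,j)$, when finite, is the local period at $j$. Define
$$h(j,L)=\max\{e<j:\mu(e,j)>L\},\qquad h(j)=\max\{e<j:\mu(e,j)=\infty\}.$$
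In particular, $h(j,0)=j-1$. The position $h(j)+1$ is the hook of $j$ in the sense of [15].

**Lemma 1.** *An overlap of $(e,j)$ is the shortest one iff it is unbordered.*

*Proof.* The borders of an overlap are exactly the shorter overlaps. ∎

**Lemma 2** (see [16, Theorem 1.4]). *After $O(n)$ deterministic preprocessing, given $e<j$ and $d\ge1$, one can find in $O(1)$ time the minimal length in $[d..2d)$ of an overlap of $(e,j)$, or report that there is none.*

## 3. $O(n\log n)$ Algorithm

We start from the reduction of Kociumaka et al., with a proof in our notation.

**Lemma 3** (see [15]). *Given $h(1),\dots,h(n)$, the array $\mathrm{LUF}$ can be computed in $O(n)$ time.*

*Proof.* Fix $i$ and let $\ell=\max_{j>i}\mathrm{lce}(i,j)$, with $\ell=0$ for $i=n$. If $\ell=0$, then $\mathrm{LUF}[i]=n-i+1$. Otherwise, let $j$ be the largest position attaining the maximum. The pairs $(\ell,j)$ can be computed for all $i$ in $O(n)$ time [15, Section 2]. We fill the array from right to left by the formula
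$$\mathrm{LUF}[i]=\begin{cases}j-i+\mathrm{LUF}[j]&\text{if }\mathrm{LUF}[j]>\ell,\\ \max\{\mathrm{LUF}[j],\,h(j)-i+1\}&\text{otherwise.}\end{cases}\tag{1}$$

To prove it, put $u=w[i..i+\ell-1]$. By the choice of $\ell$ and $j$, every border of a string $w[i..e]$ or $w[j..e]$ is a prefix of $u$. Hence, for $e\ge j+\ell$, each of these two strings is bordered iff $u$ covers $e$. This gives the first case.

In the second case, $w[i..e]$ is therefore bordered for all $e\ge j+\ell$. For $e\in[j..j+\ell)$, it has the border $w[j..e]$. The longest unbordered prefix $v$ of $w[j..n]$ is a prefix of $u$, so it occurs at $i$. By $(*)$, the strings $v$, $u$, and $w[j..n]$ cover the same positions. Thus, for $e\in[i+|v|..j)$, the string $w[i..e]$ is bordered iff $\mu(e,j)<\infty$. So the longest unbordered factor starting at $i$ ends at $\max\{i+|v|-1,h(j)\}$. ∎

The value $h(j)$ can be found greedily [15]. Start with $e=j-1$. While $m=\mu(e,j)$ is finite, cut off the *piece* $w[e-m+1..e]$ and decrease $e$ by $m$. Every position $e'$ in a piece of length $m$ has $\mu(e',j)\le m$, so the process stops at $e=h(j)$.

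Call a piece a *record of $j$* if it is strictly longer than all pieces cut before it. A record $w[k..k+m-1]$ is represented by the pair $(m,p)$, where $m$ is its *length* and $p=j-k$ is its *shift*. We list the records of $j$ in the order in which they are cut, so both lengths and shifts strictly increase. Records of different positions are regarded as different.

**Lemma 4.** *(a) If $j$ has a record longer than $L$, then the first such record ends at $h(j,L)$. Otherwise $h(j,L)=h(j)$.*

*(b) If $(m,p)$ is a record of $j$, then $h(j,m)=h(j-p,m)$.*

*Proof.* (a) The first piece longer than $L$, if it exists, is a record, and its last position $e$ has $\mu(e,j)>L$. All positions $e'$ of the pieces cut before it have $\mu(e',j)\le L$. If there is no such piece, the latter inequality holds throughout $(h(j)..j)$.

(b) All $e\in[j-p..j)$ have $\mu(e,j)\le m$. For $e<j-p$, the conditions $\mu(e,j)\le m$ and $\mu(e,j-p)\le m$ are equivalent, since $\mathrm{lce}(j-p,j)\ge m$. ∎

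Lemma 4 lets us skip all pieces that are not records.

**Algorithm 1**

```
1  for j = 1, ..., n:
2      R[j] ← empty list;  e ← j − 1
3      while (m ← μ(e, j)) < ∞:
4          p ← j − e + m − 1;  append (m, p) to R[j]
5          e ← h(j − p, m)       // from R[j − p] and h(j − p), by Lemma 4(a)
6      h(j) ← e
```

In line 3 we always have $e=h(j,L)$, where $L$ is the length of the last record in $R[j]$, or $L=0$ if the list is empty. By Lemma 4(a), either the next record ends at $e$, or there is no next record and $e=h(j)$. Hence the algorithm is correct.

To compute $\mu(e,j)$ we use a *doubling search with limit $W$*: apply Lemma 2 with $d=L+1,\,2(L+1),\,4(L+1),\dots$ until an overlap is found or $d>W$. Since $\mu(e,j)>L$, this finds $\mu(e,j)$ whenever $\mu(e,j)\le W$. Algorithm 1 uses $W=n$.

## 4. $O(n\log n)$ Time Bound

The analysis rests on three lemmas. Lemma 5 says that being a record depends only on one substring. Lemma 6 describes certain occurrences inside that substring. Lemma 7 shows that records with a common start have geometrically growing lengths; a doubling of this kind also underlies the analyses in [15, 17].

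**Lemma 5.** *Let $1\le m\le p<j$ and $j+m-1\le n$. The pair $(m,p)$ is a record of $j$ iff $w[j-p..j+m-1]=uxu$, where $u$ is unbordered, $|u|=m$, and $x$ is a possibly empty concatenation of proper prefixes of $u$.*

*Proof.* A record $u$ is unbordered by Lemma 1, and the pieces cut before it are shorter prefixes of $w[j..n]$. Conversely, by $(*)$, the string $x$ is a concatenation of unbordered proper prefixes of $u$. By Lemma 1, the greedy process cuts exactly these prefixes, from right to left, and then cuts $u$. ∎

We call the occurrence $w[j-p..j+m-1]=uxu$ the *span* of the record, and its suffix $xu$ the *tail*.

**Lemma 6.** *Let $uxu$ be a span, and let $v$ be a nonempty suffix of $u$ that occurs in $u$ only once. Then $v$ occurs in $uxu$ exactly twice.*

*Proof.* Suppose an occurrence of $v$ ends at a position other than the ends of the two displayed copies of $u$. A nonempty proper prefix $y$ of $u$ ends at the same position. If $|y|\ge|v|$, then $v$ is a suffix of $y$ and so occurs twice in $u$. If $|y|<|v|$, then $y$ is a border of $u$. Both are impossible. ∎

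**Lemma 7.** *Suppose two different records, of positions $j$ and $j'$, start at the same position $k$ and have lengths $m\le m'$. Then the span of the first is a proper prefix of $w[k..k+m'-1]$. In particular, $m'>2m$ and $j'>j$, and at most $\log n$ records start at $k$.*

*Proof.* Let $uxu$ be the span of the first record. If $m=m'$, then by Lemma 6 with $v=u$, both $j$ and $j'$ are the first occurrence of $u$ after $k$, so the records coincide. Thus $m<m'$. Every prefix of $uxu$ longer than $u$ ends with a nonempty prefix of $u$ and is therefore bordered. Since $w[k..k+m'-1]$ is unbordered, $m'>|uxu|$. The remaining claims follow because $j'\ge k+m'$ and every record has length at most $n/2$. ∎

So there are at most $n\log n$ records in total. For a fixed $k$, line 5 requests the values $h(k,m)$ in increasing order of $m$, by Lemma 7. One forward scan of $R[k]$ serves all these requests.

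Now consider the doubling searches for a fixed $j$. If an application of Lemma 2 with parameter $d$ fails, then $\mu(e,j)\ge2d$. All later applications for this $j$ then have parameters at least $2d$. Hence:

$(**)$ *For a fixed $j$, doubling searches with limit $W$ take $O(\log W)$ time in total, plus $O(1)$ time per search.*

It follows that Algorithm 1 runs in $O(n\log n)$ time.

## 5. Problems with Linearity

A better analysis of Algorithm 1 cannot give a linear bound, because there may be too many records.

**Example.** Let $a_0,a_1,\dots$ be distinct letters. Put $v_0=a_0$ and $v_{i+1}=(v_ia_{i+1})^3$. Let $w=v_t$, so that $n=(5\cdot3^t-3)/2$.

Fix $i<t$, put $p=|v_i|+1$, and take a position $j$ in the middle third of an occurrence of $v_{i+1}$. There is a square $yy$ with $|y|=p$ centered at $j$. By $(*)$, we can write $y$ as a concatenation of its unbordered prefixes. The letter $a_{i+1}$ occurs in $y$ once, so it belongs to the first factor $u$, and all other factors are shorter than $u$. By Lemma 5, $(|u|,p)$ is a record of $j$.

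There are $3^{t-i-1}$ disjoint occurrences of $v_{i+1}$, and $p\ge3^i$. So each $i$ contributes at least $3^{t-1}$ records, and different $i$ give different shifts. In total there are $\Omega(n\log n)$ records.

In this example the same spans occur many times, so the lists $R[j]$ ought to share their initial parts. Sharing raises two further difficulties. The forward scans in line 5 become too expensive. Also, every position ends with an unsuccessful doubling search, which may take $\Theta(\log n)$ time.

## 6. Linear Algorithm

We use the *Lempel–Ziv decomposition* of $w$ into *phrases*, which can be computed in $O(n)$ time [4]. The phrase $w[s..t]$ starting at $s$ is the longest prefix of $w[s..n]$ that also occurs at some position $s-d<s$. If this prefix is empty, the phrase is the *new letter* $w[s]$.

A substring that has an earlier occurrence contains at most one phrase start. Otherwise it would contain a whole phrase together with the following letter, contradicting the definition of that phrase.

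A record of $j$ is *inner* if its span lies within the phrase containing $j$, and *outer* otherwise. We copy the inner records and compute only the outer ones.

All lists are kept in one rooted tree. Each node $v$ carries a pair $(m_v,p_v)$, and the root carries $(0,0)$. The records of $j$ are written on the path from the root (excluded) to a node $\mathit{last}[j]$. Let $\mathrm{find}(v,M,P)$ be the deepest ancestor $v'$ of $v$, possibly $v$ itself, with $m_{v'}\le M$ and $p_{v'}\le P$.

**Algorithm 2**

```
 1  for j = 1, ..., n:
 2      let w[s..t] be the phrase containing j
 3      if it is a new letter:  v ← root
 4      else:  v ← find(last[j − d], t − j + 1, j − s)    // copy inner records
 5      loop:
 6          if v = root:  e ← j − 1
 7          else:  e ← h(j − p_v, m_v)
 8          m ← μ(e, j)
 9          if m = ∞:  exit the loop
10          v ← a new child of v with the pair (m, j − e + m − 1)
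11      last[j] ← v;  h(j) ← e
```

To evaluate $h(k,L)$ in line 7, compute $v'=\mathrm{find}(\mathit{last}[k],L,n)$. If $v'=\mathit{last}[k]$, the answer is $h(k)$. Otherwise, let $(m',p')$ be the pair of the child of $v'$ on the path to $\mathit{last}[k]$. By Lemma 4(a), the answer is $k-p'+m'-1$. The child is found by a level ancestor query. Such queries and leaf insertions take constant time each, in linear space [2].

**Lemma 8.** *Algorithm 2 correctly computes all values $h(j)$. Line 10 is executed exactly once for each outer record.*

*Proof.* We show by induction on $j$ that the path to $\mathit{last}[j]$ lists the records of $j$. A new letter has no inner records. In other phrases, the inner records of $j$ are those with $m\le t-j+1$ and $p\le j-s$, and they form an initial part of its list. For all such $m$ and $p$,
$$w[j-p..j+m-1]=w[j-d-p..j-d+m-1].$$
By Lemma 5, such a pair is a record of $j$ iff it is a record of $j-d$. So line 4 obtains exactly the inner records. Lines 5–10 then find the remaining records and $h(j)$, as in Algorithm 1. ∎

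The span of a record can be much longer than the record and can contain many phrases. Nevertheless, outer records are few.

**Lemma 9.** *There are at most $4n$ outer records.*

*Proof.* At most $n$ records are last in their lists.

Next, consider an outer record of $j$ whose tail contains no phrase start. The tail contains $j$, so it lies within the phrase of $j$. Since the record is outer, that phrase starts inside the record itself. The records of $j$ are disjoint, so there is at most one such record for each $j$, and at most $n$ in total.

It remains to count the records that are not last and whose tails contain a phrase start. Suppose three of them start at the same position $k$, with lengths $m_1<m_2<m_3$. By Lemma 7, the first tail ends before position $k+m_2$, where the second tail begins, and both tails lie in $u=w[k..k+m_3-1]$. So this occurrence of $u$ contains two phrase starts.

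On the other hand, the third record is not last. The next record in its list starts to the left of $k$ and has $u$ as a prefix. Hence $u$ has an earlier occurrence, a contradiction. So at most $2n$ records are of this kind. ∎

Thus the tree has $O(n)$ nodes, and lines 6–9 are executed at most $5n$ times. To implement $\mathrm{find}$, we adapt the blind trie search of [1, 10] to the paths of a growing tree.

**Lemma 10.** *Fix a constant integer $c\ge1$. Consider a tree of $O(n)$ nodes that grows by leaf insertions and has keys in $[0..n]$, strictly increasing along each path from the root. After $O(n)$ preprocessing, the following take $O(1)$ time: inserting a leaf, and finding the deepest ancestor with key at most $y$ of a given node of depth at most $\lambda^c$.*

*Proof.* Let $r=\lceil\sqrt\lambda\,\rceil$. For a node $v$ and $i\in[0..2c]$, let $A_i(v)$ consist of the existing ancestors of $v$ at distances $0,r^i,\dots,(r-1)r^i$. Its *signature* lists, for each two consecutive keys, the most significant bit in which they differ. A signature occupies $O(r\log\lambda)=o(\log n)$ bits. When $v$ is inserted, its $i$th signature is obtained in $O(1)$ time from that of its ancestor at distance $r^i$.

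We first show how to rank $y\in[0..n]$ among the keys of $A_i(v)$. The signature determines the shape and the branching bits of the compacted binary trie of these keys. Descend in the trie, following $y$ at the branching bits, and fetch the key $y'$ of the reached leaf by a level ancestor query. No key shares a longer binary prefix with $y$ than $y'$ does. The rank of $y$ is therefore determined by the signature, the index of the leaf, the comparison of $y$ with $y'$, and the most significant bit in which they differ, if any.

The descent takes two table lookups, each reading half of the bits of $y$. Most significant bits and the final rank are also read from tables. All tables are built in $n^{1/2+o(1)}$ time.

Now consider a query for $v$ and $y$. If the key of $v$ is at most $y$, return $v$. Otherwise, let $v^*$ be the highest ancestor with key greater than $y$. For $i=2c,\dots,0$, replace $v$ by the highest node of $A_i(v)$ with key greater than $y$. Before step $i$ the distance to $v^*$ is less than $r^{i+1}$, and afterwards it is less than $r^i$. So we arrive at $v^*$, and we return its parent, if it exists. ∎

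Applied to a path stored in an array, the same construction prepares a sorted set of at most $\lambda^c$ integers from $[0..n]$ for constant-time rank queries. This takes time linear in the size of the set, and the tables are shared by all such sets. We call it a *rank structure*.

To perform $\mathrm{find}(v,M,P)$, first test whether $v$ has an ancestor at depth $\lambda^3$ satisfying both bounds. If it does not, take the ancestor of $v$ at depth $\min\{\lambda^3,\mathrm{depth}(v)\}$, apply Lemma 10 to it once for lengths and once for shifts, and return the shallower answer. If it does, call the operation *slow* and use binary search with level ancestors, in $O(\lambda)$ time.

A slow operation in line 4 implies that $j$ has at least $\lambda^3$ records; charge it to $j$. A slow evaluation of $h(k,L)$ implies the same for $k$; charge it to $k$. Since there are at most $n\lambda$ records, at most $n/\lambda^2$ positions are charged. Different evaluations of $h(k,\cdot)$ are caused by different records starting at $k$. So, by Lemma 7, each position is charged at most $\lambda+1$ times, and all slow operations take $O(n)$ time.

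We conclude that Algorithm 2 runs in $O(n)$ time, apart from at most $5n$ executions of line 8.

## 7. Overlaps in Constant Amortized Time

By a *query* we mean an execution of line 8. It satisfies $e=h(j,L)$ with $L=m_v$. If its answer $m=\mu(e,j)$ is finite, then $(m,\,j-e+m-1)$ is a record of $j$. Queries with $e=0$ have answer $\infty$, and we ignore them.

A *procedure* is an algorithm that returns, for each query, either the length of some overlap of $(e,j)$ or $\infty$. It *solves* the query if it returns $\mu(e,j)$. It is *linear* if its preprocessing and all queries together take $O(n)$ time. We construct four linear procedures such that each query with a finite answer is solved by at least one of them. The minimum of their outputs is then always $\mu(e,j)$.

We begin with long overlaps. Here we use the synchronizing sets of Kempa and Kociumaka [14], in the following form.

**Lemma 11** (see [16]). *After $O(n)$ deterministic preprocessing, given an integer $1\le\tau\le n/2$, one can construct in $O(n/\tau)$ time a set $S_\tau\subseteq[1..n-2\tau+1]$ of size $O(n/\tau)$ such that:*

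*(a) if $i\in S_\tau$, then every occurrence of $w[i..i+2\tau-1]$ starts at an element of $S_\tau$;*

*(b) for $i\in[1..n-3\tau+2]$, the set $S_\tau\cap[i..i+\tau)$ is empty iff the minimal period of $w[i..i+3\tau-2]$ is at most $\tau/3$.*

Call positions $i<i'$ of a set $Y$ *linked in $Y$* if $\mathrm{lce}(i'',i')<\mathrm{lce}(i,i')$ for all $i''\in Y\cap(i..i')$. The next lemma is a sparse version of the known bound on closed repeats [3, 18].

**Lemma 12.** *For a nonempty set $Y$ of positions, a list of $O(|Y|\log|Y|)$ pairs that includes all linked pairs can be constructed in $O(1+|Y|\log^2|Y|)$ time.*

*Proof.* Sort the suffixes starting in $Y$ and use $\mathrm{lce}$ queries to build their compacted trie, with a terminal letter appended. For a node $\alpha$, let $Y_\alpha$ be the set of positions below it. Two linked positions are neighbors in the numerical order of $Y_\alpha$, where $\alpha$ is their lowest common ancestor. They also belong to different children of $\alpha$.

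Compute the sets $Y_\alpha$ bottom-up as balanced search trees. At each node, take the tree of a largest child and insert the elements of all other children. Then output the pairs that each inserted element forms with its two neighbors. Whenever an element is inserted, the size of its set at least doubles, so it is inserted at most $\log|Y|$ times. ∎

**Lemma 13.** *Let $(m,p)$ be a record of $j$, and let $3\tau\le m$. There is $c\in[j..j+m)$ such that $c-p$ and $c$ belong to $S_\tau$ and are linked in every set containing both.*

*Proof.* Put $u=w[j..j+m-1]$. Suppose all substrings of $u$ of length $3\tau-1$ have minimal period at most $\tau/3$. Two consecutive ones share $3\tau-2$ letters, so by the Fine–Wilf theorem [9] their minimal periods are equal. Then $u$ has this period too, which is impossible because $u$ is unbordered.

By Lemma 11(b), there is therefore $c\in S_\tau$ with $j\le c$ and $c+2\tau\le j+m$. Take the smallest such $c$ and put $v=w[c..j+m-1]$. By Lemma 11(a), every occurrence of $v$ starts in $S_\tau$. Hence $c-p\in S_\tau$ and, by the minimality of $c$, the string $v$ occurs in $u$ only once. By Lemma 6, no occurrence of $v$ starts in $(c-p..c)$. Thus $\mathrm{lce}(i,c)<|v|\le\mathrm{lce}(c-p,c)$ for all $i\in(c-p..c)$. ∎

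For an integer $W$, define the *$W$-windows* as the intervals $((i-1)W..(i+1)W]\cap[1..n]$ for $i\in[1..\lceil n/W\rceil]$. Each position lies in at most two windows, and any two positions at distance at most $W$ lie in a common window.

**Lemma 14.** *For every $W\in[4..n]$, there is a linear procedure solving all queries whose answer is a record with length at least $\lceil\log W\rceil^{12}$ and shift at most $W$.*

*Proof.* Put $\kappa=\lceil\log W\rceil$ and $b=\kappa^{12}$. The length of a record does not exceed its shift, so we may assume $b\le W$.

For every power of two $\tau$ with $b/6<\tau\le W/3$, apply Lemma 12 to the intersection of $S_\tau$ with each $W$-window. There are at most $\kappa$ values of $\tau$. Each yields $O(n\kappa/\tau)$ pairs in $O(n\kappa^2/\tau)$ time, so the total time is $O(n\kappa^2/b)=O(n)$.

For an obtained pair $(c-p,c)$, let $a\in(p..c]$ be minimal with $w[a-p..c-p-1]=w[a..c-1]$, and let $z=c-p+\mathrm{lce}(c-p,c)-1$. Both values are found in constant time, and $w[a-p..z]=w[a..z+p]$. Call $(a,z,p)$ a *candidate*. It *fits* $(e,j)$ if
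$$a\le j,\qquad e\le z,\qquad j-e\le p.\tag{2}$$
In this case $w[j-p..e]$ is an overlap of $(e,j)$, of length $p-(j-e)+1$.

Split $[1..n]$ into blocks of $b$ consecutive positions, the last one possibly shorter. Put the candidate in the list of every block that meets $(c-6\tau..c]$. There are $O(\tau/b)$ such blocks, so the lists have total size $O(n\kappa^2/b)$.

Suppose the answer to a query is a record $(m,p)$ with $m\ge b$ and $p\le W$. The power of two $\tau$ with $3\tau\le m<6\tau$ is among those considered. The pair given by Lemma 13 lies in one window, so it was obtained. Its candidate fits $(e,j)$ and is in the list of the block containing $j$. It therefore suffices to find a fitting candidate with minimal $p$ in that list.

Call a block *light* if its list has at most $\kappa^3$ candidates. For a light block, build three rank structures, for the values $a$, $z$, and $p$ in its list. By (2), the set of fitting candidates depends only on the ranks of $j$, $e-1$, and $j-e-1$ in these structures, where a rank counts the values not exceeding the argument. For each of the $O(\kappa^9)$ triples of ranks, scan the list and store the minimal fitting $p$, if any. This takes $O(\kappa^{12})=O(b)$ time per block and $O(n)$ time in total. A query with $j$ in a light block then takes constant time.

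There are $O(n/(b\kappa))$ other blocks, and they contain $O(n/\kappa)$ positions. For these positions we use doubling searches with limit $W$. By $(**)$, this takes $O(\kappa)$ time per position plus $O(1)$ time per query, which is $O(n)$ in total. ∎

Lemma 14 does not handle a short overlap when $e$ is far from $j$. In that situation a long part of $w$ is tiled by prefixes of a short unbordered string. The next lemma bounds the number of such strings independently of $n$ and of the alphabet size.

**Lemma 15.** *Let $y$ be a string and $B\ge2$ an integer. There are at most $B^{1+2\log B}$ unbordered strings $u$ with $|u|\le B$ such that $y$ begins with $xu$, where $x$ is a concatenation of prefixes of $u$.*

*Proof.* For a string $v$, let $f(v)$ be the least $f\ge1$, if any, such that no nonempty prefix of $v$ is a suffix of $y[1..f]$. This number depends only on $v$ and $y$.

Let $u$ be as in the statement, and let $u_1,\dots,u_q=u$ be its unbordered prefixes in order of length. Clearly $u_1=y[1]$. We claim that $u_{i+1}$ is a suffix of $y[1..f(u_i)]$ for every $i<q$.

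In the decomposition of $xu$ into prefixes of $u$, take the first factor of length at least $|u_{i+1}|$. It exists because the last factor is $u$. Let $f$ be the position of $y$ at which its prefix $u_{i+1}$ ends. At each earlier position there ends a nonempty prefix of $u$ shorter than $u_{i+1}$, and hence, by $(*)$, one of $u_1,\dots,u_i$. No nonempty prefix of $u_i$ ends at $f$, since $u_{i+1}$ is unbordered. So $f=f(u_i)$, proving the claim.

Consequently, $u_i$ and the number $|u_{i+1}|$ determine $u_{i+1}$. If $|u_{i+1}|<2|u_i|$, this number is not needed. Indeed, occurrences of $u_i$ cannot overlap, so $u_i$ occurs in $u_{i+1}$ only as a prefix. Then $u_{i+1}$ is the shortest suffix of $y[1..f(u_i)]$ that begins with $u_i$.

Thus $u$ is determined by $|u|$ and by the list of pairs $(|u_i|,|u_{i+1}|)$ with $|u_{i+1}|\ge2|u_i|$. This list has at most $\lfloor\log B\rfloor$ pairs. Padding it to this length with pairs $(1,1)$ gives at most $B\cdot B^{2\log B}$ descriptions. ∎

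From now on, put
$$B=\lambda^{12},\qquad G=B^{2\lceil\log B\rceil+4},\qquad W_0=G+2B,\qquad B_0=\lceil\log W_0\rceil^{12}.$$
Then $\log W_0=O((\log\log n)^2)$. For large $n$, we have $W_0\le n$ and $B_0\le B$.

**Lemma 16.** *There is a linear procedure solving all queries with $\mu(e,j)<B$ and $j-e>G$.*

*Proof.* Since $\mu(e,j)>L$, we may return $\infty$ unless $L<B$ and $j-e>G$. We first show that the remaining queries involve at most $n/B^2$ different values of $e$.

In such a query $e<j-1$, so $L$ is the length of a record of $j$, and $u=w[j..j+L-1]$ is unbordered. By Lemma 4(a), $w[e+1..j-1]$ is a concatenation of pieces of length at most $L$, all of them prefixes of $u$. The interval $(e..j)$ contains a multiple of $G$. Let $k$ be the start of the piece containing this multiple.

There are at most $nB/G$ possible values of $k$. For each of them, Lemma 15 with $y=w[k..n]$ leaves at most $B^{1+2\log B}$ possible strings $u$. The pair $(k,u)$ determines $e$, which is the largest position before $k$ not covered by $u$. Hence the number of values of $e$ is at most $nB^{2+2\log B}/G\le n/B^2$.

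We can therefore spend $O(B^2)$ time when a value $e$ first appears, and keep a pointer to the result in an array indexed by $e$. Let $K=(e-B..e]\cap[1..n]$. For each $i\in K$, compute the length $\ell_i$ of the shortest nonempty suffix of $w[1..e]$ that is a prefix of $w[i..n]$. Since $\ell_i\le e-i+1\le B$, at most $B$ $\mathrm{lce}$ queries suffice for each $i$. Also build a rank structure on the lexicographic ranks of the suffixes starting in $K$.

Given $j$, find $i\in K$ maximizing $\mathrm{lce}(i,j)$. This takes constant time, because the maximum is attained by a lexicographic neighbor of $w[j..n]$. If $\ell_i\le\mathrm{lce}(i,j)$, return $\ell_i$, which is then the length of an overlap. Otherwise return $\infty$. If $m=\mu(e,j)<B$, then $e-m+1\in K$. So $\mathrm{lce}(i,j)\ge m$, and hence $\ell_i=m$. ∎

**Lemma 17.** *There is a linear procedure solving all queries with $\mu(e,j)<B_0$ and $j-e\le G$.*

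*Proof.* In each $W_0$-window, rename the letters injectively by numbers from $[1..2W_0]$. This takes $O(n)$ time in total, using one array indexed by letters whose used entries are cleared after each window.

For each position of each window, store two codes: the $B_0$ renamed letters ending there and the $B_0$ renamed letters starting there, padded with zeros outside the window. A code has $O(B_0\log W_0)=o(\log n)$ bits and is obtained from the neighboring code in constant time. In $n^{o(1)}$ time, tabulate for every two codes the length of the shortest nonempty zero-free suffix of the first that is a prefix of the second, or $\infty$ if there is none.

If $j-e>G$, return $\infty$. Otherwise the interval $(e-B..j+B)\cap[1..n]$ lies in one window. One table lookup with the codes of $e$ and $j$ in that window gives the answer. ∎

Now consider a query with a finite answer $m$.

- If $m\ge B$, it is solved by Lemma 14 with $W=n$.
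- If $m<B$ and $j-e>G$, it is solved by Lemma 16.
- If $B_0\le m<B$ and $j-e\le G$, the shift $j-e+m-1$ is at most $W_0$, so it is solved by Lemma 14 with $W=W_0$.
- If $m<B_0$ and $j-e\le G$, it is solved by Lemma 17.

Hence all executions of line 8 take $O(n)$ time. Every structure used above occupies $O(n)$ words. Together with Section 6 and Lemma 3, this proves our main result.

**Theorem.** *The longest unbordered factor array of a string of length $n$ over an integer alphabet of size $n^{O(1)}$ can be computed deterministically in $O(n)$ time and space.*

## 8. Conclusion

Over integer alphabets, finding the longest unbordered factor at every position is asymptotically no harder than finding a single longest one. The result is theoretical: our constants are very large, and a simple linear algorithm comparable to those of [17, 21] would be of interest.

Some assumption on the alphabet is necessary. Let $\#$ be a new letter and consider the string $w\#w$. By (1), for $i\le n$ the $i$th entry of its array is $n+2+h(i)-i$, where $h$ refers to $w$. This entry equals $n+1$ iff no square of $w$ is centered at $i$. So the array decides square-freeness, which requires $\Omega(n\log n)$ comparisons over an unordered alphabet [20]. Unlike the leftmost critical factorization [17], the array therefore cannot be computed in linear time using equality tests alone.

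Over a general ordered alphabet with $\sigma\ge2$ distinct letters in the input, sorting the letters and applying our theorem takes $O(n\log\sigma)$ time. We do not know whether linear time is possible in that model.
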